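\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cSW}{\mathcal{SW}}
\newcommand{\CC}{\operatorname{CloCon}(\mathscr{P})}
\newcommand{\Factor}{\operatorname{Factor}}
\newcommand{\cc}{\curvearrowright}

\begin{document}
\title{A short proof that stable weak equivalence classes\\ form a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowen and Tucker-Drob proved that the stable weak equivalence classes of measure-preserving actions of a countable group form a Choquet simplex. We give a short, self-contained proof that uses neither ultrapowers nor their Coupling Theorem. A class is a convex set of measures, so it is described by its support function. On ergodic classes, the positive part of a value of the support function is a limit of other values. This is enough to recover a measure on the ergodic classes from its barycenter.
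\end{abstract}

\noindent
{\bf Keywords}: stable weak equivalence, Choquet simplex, support function\\
{\bf MSC}: 37A15, 46A55

\tableofcontents

\section{Introduction}

Weak containment, defined by Kechris in \cite{Kec10}, compares probability measure-preserving (pmp) actions of a countable group $\Ga$ through the statistics of their finite partitions. We use its description by shift-invariant measures, due to Ab\'ert and Weiss \cite{AW13}. Let $K$ be the Cantor set and let $\sP$ be the weak* compact convex set of shift-invariant Borel probability measures on $K^\Ga$. For a pmp action $\bfa=\Ga\cc(X,\mu)$, the images of $\mu$ under equivariant measurable maps $X\to K^\Ga$ form a set $\Factor(\bfa)\subseteq\sP$, whose closure we call $W(\bfa)$. Then $\bfa$ is {\bf weakly contained} in $\bfb$ exactly when $W(\bfa)\subseteq W(\bfb)$.

The stable version comes from \cite{TD15}. Put $SW(\bfa)=W(\bfa\times\bfi)$, where $\bfi$ is the identity action on $[0,1]$ with Lebesgue measure. Actions $\bfa$ and $\bfb$ are {\bf stably weakly equivalent} if $SW(\bfa)=SW(\bfb)$. We identify the class of $\bfa$ with the closed convex set $SW(\bfa)$. The space $\cSW_\Ga$ of all classes has the Vietoris topology and the convex combinations
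$$tS+(1-t)T=\{t\nu+(1-t)\nu' :~\nu\in S,\ \nu'\in T\}.$$

The main theorem of Bowen and Tucker-Drob \cite[Theorem 10.1]{BTD17} says that $\cSW_\Ga$ is a {\bf Choquet simplex}: each class is the integral of exactly one probability measure on the extreme classes. It also identifies the measure representing $SW(\bfa)$ as the distribution of the classes of the ergodic components of $\bfa$. We give a new proof of both statements, for every countable group (Theorem \ref{thm:simplex}).

Here is the argument. For a continuous $f:K^\Ga\to\R$ put $h_f(S)=\max_{\nu\in S}\int f\,d\nu$. Let $\kappa$ be a probability measure on the classes of ergodic actions. Its barycenter records the mean of every $h_f$. We construct $f_n$ such that, on ergodic classes,
$$h_{f_n}\longrightarrow\max(h_f,0)$$
boundedly (Theorem \ref{thm:positive}). To do so, we allow $f$ to be integrated over any subset of the action, and charge a penalty of $n$ times the failure of that subset to be invariant. Applied to $f-t$ for $t\in\R$, this shows that the barycenter determines the whole distribution of each $h_f$. Since the functions $h_f$ separate classes and are closed under addition, their distributions determine $\kappa$.

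Sections \ref{sec:positive} and \ref{sec:simplex} contain this argument. Sections \ref{sec:prelim}--\ref{sec:ergodic} give short proofs of the known background, including compactness of $\cSW_\Ga$. Only the ergodic decomposition theorem and textbook measure theory and functional analysis are used without proof.

\subsection{Related literature}

The only earlier proof of the simplex theorem known to us is the original one; see \cite{BK20} for a survey of the subject. That proof first shows that weak containment in an ergodic action passes to ergodic components \cite[Theorem 4.1]{BTD17}. It combines this with an approximation argument for open subsets of $\sP$ and an ultrapower of the ergodic decomposition to obtain a Coupling Theorem \cite[Theorem 8.1]{BTD17}. Both existence and uniqueness of representing measures are then deduced from the Coupling Theorem. These intermediate results have independent interest, and we neither use nor reprove them.

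Burton \cite{Bur18} embedded $\cSW_\Ga$ in a Banach space using an abstract characterization of convex sets. He and, independently, Bowen and Tucker-Drob showed that the extreme classes are the ergodic ones. Here the linear structure comes from the classical embedding by support functions \cite{Hor55}, and the description of the extreme points is a consequence of uniqueness.

Several ingredients below are borrowed. The mixing property of asymptotically invariant sets is due to Jones and Schmidt \cite{JS87}. Gluing partitions along such sets appears in \cite[Section 4]{AW13} and \cite[Lemma 4.3]{BTD17}, and our Lemma \ref{lem:glue} is a scalar form of that idea. Compactness is a theorem of Ab\'ert and Elek \cite{AE11} (see also \cite{TD15}); our proof adapts the construction of local-global limits in \cite{HLS14}. Lemma \ref{lem:integral} is a standard fact about set-valued integrals \cite{Aum65,Str65}, and the selection from a countable list in Theorem \ref{thm:decomp} is as in \cite[Lemma 7.1]{BTD17}. Our contribution is the approximation in Theorem \ref{thm:positive} and the derivation of uniqueness from it.

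There is a parallel in model theory. Ben Yaacov, Ibarluc\'ia and Tsankov \cite{BIT24} show that the affine theory of an action determines the distribution of the theories of its ergodic components, and formula \eqref{eq:decomp} below is essentially a case of their {\L}o\'s theorem. See also \cite{GJ24} for von Neumann algebras and \cite{Iba26} for existentially closed models. The affine theory includes sentences with arbitrarily many alternations of quantifiers, whereas a stable weak equivalence class records only the suprema $h_f$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Glossary}

All actions are pmp actions of $\Ga$ on standard probability spaces, possibly with atoms. The shift on $K^\Ga$ is $(\ga y)(\delta)=y(\ga^{-1}\delta)$. Let $\bfa=\Ga\cc(X,\mu)$.

\begin{itemize}
\item A {\bf labeling} of $\bfa$ is a Borel map $\phi:X\to K$. It defines an equivariant map $\tilde\phi:X\to K^\Ga$ by $\tilde\phi(x)(\ga)=\phi(\ga^{-1}x)$. Its {\bf law} is $\tilde\phi_*\mu$. Every equivariant measurable map agrees a.e.\ with some $\tilde\phi$, so $\Factor(\bfa)$ is the set of laws of labelings.
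\item A sequence of Borel sets $A_n\subseteq X$ is {\bf asymptotically invariant} if $\mu(\ga A_n\vartriangle A_n)\to0$ for each $\ga\in\Ga$.
\end{itemize}

\subsection{Notation}

We write $C(K^\Ga)$ for the real continuous functions with the supremum norm, $\nu(f)$ for $\int f\,d\nu$, and $s^+$ for $\max(s,0)$. The nonempty closed convex subsets of $\sP$ form a compact metrizable space $\CC$ in the Vietoris topology. The action $t\bfa\oplus(1-t)\bfb$ is the disjoint union of $\bfa$ and $\bfb$ with weights $t$ and $1-t$.

A measure $\mu\in\sP$ also stands for the action $\Ga\cc(K^\Ga,\mu)$. Every action is isomorphic to one of these, by means of an injective labeling. Let $\sP^{erg}$ be the set of ergodic measures in $\sP$. The ergodic decomposition theorem \cite{Var63} gives an invariant Borel map $\pi:K^\Ga\to\sP^{erg}$ such that, with $\pi(\mu):=\pi_*\mu$,
$$e(\pi^{-1}\{e\})=1\quad(e\in\sP^{erg}),\qquad \mu=\int e~d\pi(\mu)(e)\quad(\mu\in\sP).$$

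\subsection{Support functions}

For $f\in C(K^\Ga)$, $S\in\CC$ and $\bfa=\Ga\cc(X,\mu)$, set
$$h_f(S)=\max_{\nu\in S}\nu(f),\qquad h_f(\bfa)=\sup_\phi\int f\circ\tilde\phi~d\mu,$$
where $\phi$ ranges over labelings. The functions $h_f$ on $\CC$ are continuous and affine, and they separate points by the Hahn--Banach theorem. Thus $S\mapsto(h_f(S))_f$ identifies $\CC$ with a compact convex subset of the locally convex space $\R^{C(K^\Ga)}$. The {\bf barycenter} of a Borel probability measure $\kappa$ on $\CC$ is the unique $S$ with $h_f(S)=\int h_f\,d\kappa$ for all $f$.

The first lemma is a restatement of \cite[Theorem 1.1]{TD15}.

\begin{lem}\label{lem:support}
The set $SW(\bfa)$ is convex, and $h_f(SW(\bfa))=h_f(\bfa)$ for all $f\in C(K^\Ga)$.
\end{lem}

\begin{proof}
Cutting $[0,1]$ at $t$ shows that $\bfa\times\bfi\cong t(\bfa\times\bfi)\oplus(1-t)(\bfa\times\bfi)$. The summands can be labeled separately, so $\Factor(\bfa\times\bfi)$ and its closure are convex. By definition $h_f(SW(\bfa))=h_f(\bfa\times\bfi)$. This is at most $h_f(\bfa)$ by Fubini's theorem, and labelings that ignore the second coordinate give the reverse inequality.
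\end{proof}

The spaces $K\times\{0,1\}$, $K^2$ and $K^\N$ are homeomorphic to $K$. We fix homeomorphisms and apply them coordinatewise, so that any of these spaces may serve as the set of labels. For example, a labeling is the same thing as a pair of labelings, and $(f\oplus g)(y,z):=f(y)+g(z)$ defines an element of $C(K^\Ga)$. Optimizing the two labelings separately gives
\begin{equation}\label{eq:sum}
h_f+h_g=h_{f\oplus g}\quad\text{on }\cSW_\Ga.
\end{equation}

\begin{lem}\label{lem:countable}
There are continuous labelings $\chi_1,\chi_2,\ldots:K^\Ga\to K$ such that, for every $\mu\in\sP$, the laws $(\tilde\chi_j)_*\mu$ are dense in $W(\mu)$.
\end{lem}

\begin{proof}
List the locally constant maps with values in a fixed countable dense subset of $K$. Borel sets can be approximated in $\mu$-measure by clopen sets, so any labeling is a $\mu$-a.e.\ limit of maps from this list. Since $\mu$ is invariant and $\Ga$ is countable, the associated equivariant maps converge a.e.\ as well. Hence the laws converge.
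\end{proof}

\section{Compactness and convexity}

\begin{thm}\label{thm:compact}
$\cSW_\Ga$ is a closed convex subset of $\CC$.
\end{thm}

\begin{proof}
Convexity follows from Lemma \ref{lem:support} and the identity
$$h_f(t\bfa\oplus(1-t)\bfb)=th_f(\bfa)+(1-t)h_f(\bfb).$$

Suppose $SW(\bfa_n)\to S$ in $\CC$, and let $\{\nu_k\}_{k\in\N}$ be dense in $S$. For each $k$ choose labelings $\psi_{n,k}$ of $\bfa_n\times\bfi$ whose laws tend to $\nu_k$ as $n\to\infty$. Since $K^\N\cong K$, the sequence $(\psi_{n,k})_k$ is a single labeling of $\bfa_n\times\bfi$. Call its law $\lambda_n$, and pass to a subsequence along which $\lambda_n\to\lambda\in\sP$.

The $k$-th projection $(K^\N)^\Ga\to K^\Ga$ is continuous and equivariant, and it sends $\lambda$ to $\nu_k$. So $S\subseteq W(\lambda)$. On the other hand $(\tilde\chi_j)_*\lambda_n\in SW(\bfa_n)$ and $\tilde\chi_j$ is continuous, so $(\tilde\chi_j)_*\lambda\in S$ for all $j$. By Lemma \ref{lem:countable}, $W(\lambda)=S$. Therefore $h_f(S)=h_f(\lambda)$ for all $f$, and $S=SW(\lambda)$ by Lemma \ref{lem:support}.
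\end{proof}

\section{Ergodic decomposition}\label{sec:ergodic}

Let $\kappa$ be a Borel probability measure on $\cSW_\Ga$. As in \cite{BTD17}, the integral $\int E~d\kappa(E)$ is the set of measures $\int\sigma(E)~d\kappa(E)$, where $\sigma:\cSW_\Ga\to\sP$ is measurable and $\sigma(E)\in E$ for $\kappa$-a.e.\ $E$. This section provides the existence half of the main theorem.

\begin{thm}\label{thm:decomp}
The map $SW:\sP\to\cSW_\Ga$ is Borel. For each $\mu\in\sP$, the measure $\kappa_\mu:=SW_*\pi(\mu)$ satisfies $SW(\mu)=\int E~d\kappa_\mu(E)$.
\end{thm}

\begin{lem}\label{lem:integral}
For every Borel probability measure $\kappa$ on $\cSW_\Ga$, the set $I=\int E~d\kappa(E)$ is the barycenter of $\kappa$.
\end{lem}

\begin{proof}
The set $R=\{(E,\nu)\in\cSW_\Ga\times\sP:~\nu\in E\}$ is compact. Let $M$ be the compact convex set of probability measures on $R$ with first marginal $\kappa$. Then $I$ is the image of $M$ under the continuous affine map $\rho\mapsto\int\nu~d\rho(E,\nu)$. Indeed, a selection $\sigma$ gives a measure on its graph. Conversely, a disintegration $\rho=\int\delta_E\times\rho_E~d\kappa(E)$ gives the selection $\sigma(E)=\int\nu~d\rho_E(\nu)$, which lies in $E$ because $E$ is closed and convex. So $I$ is compact and convex.

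Fix $f$. Every element of $I$ gives $f$ integral at most $\int h_f\,d\kappa$. The compact set $\{(E,\nu)\in R:~\nu(f)=h_f(E)\}$ projects onto $\cSW_\Ga$. Probability measures lift along continuous surjections of compact metrizable spaces, so this set supports some $\rho\in M$. Hence $I$ is nonempty and $h_f(I)=\int h_f\,d\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
By Lemma \ref{lem:countable}, $h_f(\mu)=\sup_j\mu(f\circ\tilde\chi_j)$, which is a Borel function of $\mu$. The $h_f$ with $f$ in a countable dense set generate the topology of $\CC$, so $SW$ is Borel. By Lemmas \ref{lem:support} and \ref{lem:integral}, it remains to check that
\begin{equation}\label{eq:decomp}
h_f(\mu)=\int h_f(e)~d\pi(\mu)(e).
\end{equation}
For every labeling $\phi$ we have $\mu(f\circ\tilde\phi)=\int e(f\circ\tilde\phi)~d\pi(\mu)(e)$, which gives $\le$. Given $\eps>0$ and $e\in\sP^{erg}$, let $j(e)$ be the least $j$ with $e(f\circ\tilde\chi_j)>h_f(e)-\eps$. This is Borel in $e$, so $\phi(y):=\chi_{j(\pi(y))}(y)$ is a labeling. For each $e$ we have $\tilde\phi=\tilde\chi_{j(e)}$ on the invariant $e$-conull set $\pi^{-1}\{e\}$. Thus $\mu(f\circ\tilde\phi)\ge\int h_f(e)~d\pi(\mu)(e)-\eps$.
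\end{proof}

\section{Positive parts}\label{sec:positive}

Uniqueness will rest on the following approximation.

\begin{thm}\label{thm:positive}
For each $f\in C(K^\Ga)$ there are $f_1,f_2,\ldots\in C(K^\Ga)$ such that $0\le h_{f_n}(\bfa)\le\|f\|$ for every action $\bfa$, and
$$\lim_{n\to\infty}h_{f_n}(\bfa)=h_f(\bfa)^+\quad\text{for every ergodic action }\bfa.$$
\end{thm}

The reason is that, in an ergodic action, a labeling cannot beat the optimal average on a nearly invariant set. If it did, we could use it to improve a nearly optimal labeling.

\begin{lem}\label{lem:glue}
Let $\bfa=\Ga\cc(X,\mu)$ be ergodic, let $\{A_n\}$ be asymptotically invariant, and let $\{\phi_n\}$ be any labelings. Then for every $f\in C(K^\Ga)$,
$$\limsup_{n\to\infty}\left(\int_{A_n}f\circ\tilde\phi_n~d\mu-\mu(A_n)h_f(\bfa)\right)\le0.$$
\end{lem}

\begin{proof}
Write $h=h_f(\bfa)$. Fix $\eps>0$ and a labeling $\psi$ with $\int f\circ\tilde\psi~d\mu\ge h-\eps$. Let $\theta_n$ be the labeling equal to $\phi_n$ on $A_n$ and to $\psi$ elsewhere. We claim that
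\begin{equation}\label{eq:glue}
\int f\circ\tilde\theta_n~d\mu=\int_{A_n}f\circ\tilde\phi_n~d\mu+\int_{X\setminus A_n}f\circ\tilde\psi~d\mu+o(1).
\end{equation}
Given $\delta>0$, choose a finite $F\subseteq\Ga$ such that $|f(y)-f(y')|<\delta$ whenever $y$ and $y'$ agree on $F$. Let $D_n=\bigcup_{\ga\in F}(\ga A_n\vartriangle A_n)$. For $x\notin D_n$, the point $\tilde\theta_n(x)$ agrees on $F$ with $\tilde\phi_n(x)$ if $x\in A_n$, and with $\tilde\psi(x)$ otherwise. So the error in \eqref{eq:glue} is at most $\delta+2\|f\|\mu(D_n)$. As $\mu(D_n)\to0$, the claim follows.

The functions $1_{A_n}-\mu(A_n)$ are bounded in $L^2(\mu)$. Each weak limit point is invariant and has mean zero, so it vanishes by ergodicity. Hence these functions tend weakly to $0$, and
$$\int_{X\setminus A_n}f\circ\tilde\psi~d\mu=(1-\mu(A_n))\int f\circ\tilde\psi~d\mu+o(1).$$
The left side of \eqref{eq:glue} is at most $h$. Therefore
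$$\int_{A_n}f\circ\tilde\phi_n~d\mu\le h-(1-\mu(A_n))(h-\eps)+o(1)\le\mu(A_n)h+\eps+o(1).$$
Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Fix weights $w_\ga>0$ with $\sum_{\ga\in\Ga}w_\ga=1$. Using $K\times\{0,1\}\cong K$, define continuous functions
$$f_n(y,z)=z(1_\Ga)f(y)-n\sum_{\ga\in\Ga}w_\ga\,|z(\ga)-z(1_\Ga)|\qquad\big(y\in K^\Ga,\ z\in\{0,1\}^\Ga\big).$$
A labeling of $\bfa=\Ga\cc(X,\mu)$ with values in $K\times\{0,1\}$ is a pair $(\phi,1_A)$, so
\begin{equation}\label{eq:penalty}
h_{f_n}(\bfa)=\sup_{\phi,A}\left(\int_Af\circ\tilde\phi~d\mu-n\sum_{\ga\in\Ga}w_\ga\,\mu(\ga A\vartriangle A)\right).
\end{equation}
This is at most $\|f\|$. The choices $A=X$ and $A=\emptyset$ show that it is at least $h_f(\bfa)^+$.

Now let $\bfa$ be ergodic, and choose $(\phi_n,A_n)$ within $1/n$ of the supremum in \eqref{eq:penalty}. The supremum is nonnegative, so $n\sum_\ga w_\ga\,\mu(\ga A_n\vartriangle A_n)\le\|f\|+1$. Thus $\{A_n\}$ is asymptotically invariant, and Lemma \ref{lem:glue} gives
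\[
h_{f_n}(\bfa)\le\int_{A_n}f\circ\tilde\phi_n~d\mu+\frac1n\le\mu(A_n)h_f(\bfa)+o(1)\le h_f(\bfa)^++o(1).\qedhere
\]
\end{proof}

\section{Simplex}\label{sec:simplex}

By Theorem \ref{thm:compact}, $\cSW_\Ga$ is a metrizable compact convex subset of a locally convex space. Write $\cSW^{ext}_\Ga$ for its set of extreme points. We recall two facts valid for any such set: the extreme points form a $G_\delta$, and the only probability measure whose barycenter is a given extreme point is the point mass there \cite[Propositions 1.3 and 1.4]{Phe01}.

\begin{thm}[Bowen--Tucker-Drob]\label{thm:simplex}
Let $\Ga$ be a countable group. Every $S\in\cSW_\Ga$ can be written as
$$S=\int E~d\kappa(E)$$
for exactly one Borel probability measure $\kappa$ on $\cSW^{ext}_\Ga$. If $S=SW(\mu)$ with $\mu\in\sP$, then $\kappa=SW_*\pi(\mu)$. Thus $\cSW_\Ga$ is a Choquet simplex. Its extreme points are the classes of ergodic actions.
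\end{thm}

Let $\cE=\{SW(e):~e\in\sP^{erg}\}$. Say that a Borel probability measure on $\cSW_\Ga$ is {\bf carried by} $\cE$ if every Borel set containing $\cE$ is conull.

\begin{lem}\label{lem:unique}
A Borel probability measure $\kappa$ carried by $\cE$ is determined by its barycenter $S$.
\end{lem}

\begin{proof}
Let $f\in C(K^\Ga)$ and take $f_n$ as in Theorem \ref{thm:positive}. The set where $h_{f_n}\to h_f^+$ is Borel and contains $\cE$. By bounded convergence,
$$\int h_f^+~d\kappa=\lim_{n\to\infty}\int h_{f_n}~d\kappa=\lim_{n\to\infty}h_{f_n}(S).$$
So $S$ determines $\int h_f^+\,d\kappa$ for every $f$. Since $h_f-t=h_{f-t}$ and $\exp(s)=\int_\R(s-t)^+\exp(t)\,dt$, Tonelli's theorem shows that $S$ also determines
$$\int\exp(h_f)~d\kappa=\int_\R\left(\int h_{f-t}^+~d\kappa\right)\exp(t)~dt.$$
The continuous functions $\exp(h_f)$ separate the points of $\cSW_\Ga$, include the constant $1$, and are closed under multiplication by \eqref{eq:sum}. By the Stone--Weierstrass theorem their span is dense in $C(\cSW_\Ga)$. Hence their integrals determine $\kappa$.
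\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplex}]
Every class is $SW(\mu)$ for some $\mu\in\sP$, and integrals of classes are barycenters by Lemma \ref{lem:integral}. The measure $\kappa_\mu=SW_*\pi(\mu)$ is carried by $\cE$, and it has barycenter $SW(\mu)$ by Theorem \ref{thm:decomp}. By Lemma \ref{lem:unique} it is the only such measure. So it suffices to prove $\cE=\cSW^{ext}_\Ga$.

If $SW(\mu)$ is extreme, then $\kappa_\mu$ is the point mass at $SW(\mu)$. Hence $SW(\mu)=SW(e)$ for $\pi(\mu)$-a.e.\ $e$, and $SW(\mu)\in\cE$.

Conversely, suppose $S\in\cE$ and $S=tSW(\mu)+(1-t)SW(\nu)$ with $0<t<1$. The measures $\delta_S$ and $t\kappa_\mu+(1-t)\kappa_\nu$ are carried by $\cE$ and have barycenter $S$, so they are equal by Lemma \ref{lem:unique}. This forces $\kappa_\mu=\kappa_\nu=\delta_S$. Taking barycenters gives $SW(\mu)=SW(\nu)=S$, so $S$ is extreme.
\end{proof}

\end{document}
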